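\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ta}{\mathbb T_\alpha}
\newcommand{\Tb}{\mathbb T_\beta}
\newcommand{\s}{\mathfrak s}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFR}{\mathit{CFR}}
\newcommand{\HFR}{\mathit{HFR}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\ev}{ev}

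\title{Localization in real Floer homology beyond the exact case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Hendricks's localization spectral sequence for real Lagrangian Floer homology from exact to monotone Lagrangians, with no condition on the Maslov number of the fixed locus, and identify its first differential. We deduce a localization theorem for the completed minus, plus and infinity versions of real Heegaard Floer homology. For real rational homology spheres it follows that $\HFR^\infty$ is a single tower and that $\dim\HFR_{\red}\le\dim\HF_{\red}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{real three-manifold} is a closed, connected, oriented three-manifold $Y$ with an involution $\tau$ fixing a nonempty link. Motivated by real Seiberg--Witten theory, Guth and Manolescu \cite{GM} associate to $(Y,\tau)$ and a fixed basepoint the real Heegaard Floer groups $\widehat{\HFR}$, $\HFR^-$, $\HFR^+$ and $\HFR^\infty$. These are modules over $\bF[v]$, where $\bF=\bZ/2$. We write $v$ for their variable of degree $-1$, keeping $U$ for the variable of the ordinary theory. The construction is an instance of a general one. If $R$ is an anti-symplectic involution of a symplectic manifold $M$, its fixed set $M^R$ is Lagrangian, and the real Floer homology of a Lagrangian $L$ is $\HFR(L)=\HF(L,M^R)$.

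Hendricks \cite[Theorem 1.1]{Hen} proved that when $M$ and the Lagrangians are exact there is a spectral sequence
\begin{equation}\label{eq:ss}
\HF(L,RL)\otimes\bF[\theta,\theta^{-1}]\rightrightarrows\HFR(L)\otimes\bF[\theta,\theta^{-1}].
\end{equation}
Her proof applies the localization theorem of Seidel--Smith \cite{SS} and Large \cite{Lar} to a symplectic involution of $M\times M^-$. It yields a spectral sequence from $\widehat{\HF}$ to $\widehat{\HFR}$. Its first differential, which she computed under a transversality assumption, has since been determined using nice diagrams \cite{LO,BGX}, and Xiao has given versions for symmetric knots and links \cite{X2}.

The theorem of Seidel--Smith and Large requires exactness, as does its recent analog for odd primes \cite{BLM}. It therefore does not reach the versions of Heegaard Floer homology in which disks cross the basepoint. Outside the exact setting, Bai, Shelukhin, Wang and Xu \cite{BSWX} use equivariant Hamiltonian Floer theory for an anti-symplectic involution to prove the Arnold--Givental conjecture. They point out that their argument avoids proving a localization theorem.

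In this paper we prove localization for monotone Lagrangians. We use coefficients in the Novikov field
\[\Lambda=\Big\{\sum a_iT^{r_i}: a_i\in\bF,\ r_i\in\bR,\ r_i\to\infty\Big\}.\]
Suppose that $\omega=\lambda\mu$ on $\pi_2(M,L)$, and let $m(L)\in\bF$ count the Maslov index two disks through a generic point of $L$. The Floer differential of $(L,M^R)$ satisfies $\partial^2=m(L)T^{2\lambda}$ (Lemma~\ref{lem:square}). In characteristic two we may therefore set
\begin{equation}\label{eq:hfr}
\HFR(L)=H\big(\CF(L,M^R),\ \partial+m(L)T^\lambda\big).
\end{equation}
This is Guth and Manolescu's group when $m(L)=0$, and it extends their definition otherwise.

\begin{thm}\label{thm:main}
Let $R$ be an anti-symplectic involution of a connected symplectic manifold $(M,\omega)$ which is closed, or convex in the sense of Section~\ref{sec:setup}. Let $L$ be a closed connected Lagrangian. Assume either that $L$ is monotone with minimal Maslov number at least two, or that $\omega$ vanishes on $\pi_2(M,L)$. Then there is a spectral sequence with
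\[E_1\cong\HF(L,RL)\otimes\bF[\theta,\theta^{-1}],\qquad E_\infty\cong\HFR(L)\otimes\bF[\theta,\theta^{-1}],\]
and $d_1=(1+R_*)\theta$. In particular, $\dim_\Lambda\HF(L,RL)\ge\dim_\Lambda\HFR(L)$.
\end{thm}

The fixed set may bound disks of Maslov index one, as it does in Heegaard Floer theory. In the exact case the Novikov variable can be scaled away, and we recover \eqref{eq:ss}, now with no transversality assumption in the formula for $d_1$.

The proof uses the triangle product
\[\wp\colon\CF(L,M^R)\otimes\CF(M^R,RL)\longrightarrow\CF(L,RL).\]
Reflection identifies the two factors on the left. We show that $\wp$ intertwines their exchange with $R$ and is an equivalence of Tate complexes. This strategy is modeled on Seidel's equivariant pair-of-pants product \cite{Sei}; see also \cite{SZ,LT}.

The usual difficulty is that equivariant transversality fails, as Guth and Manolescu observed in the present setting \cite[Remark 2.4]{GM}. Our main observation is that the obstruction is concentrated at the finitely many points of $L\cap M^R$, and that it disappears after a Hamiltonian isotopy which fixes $M^R$ pointwise. The same isotopy makes the constant triangles regular. Everything then becomes strictly equivariant, and the rest is linear algebra. This step is analogous to the normal preparation in \cite{SS}, and to the use of invariant Morse functions with definite normal Hessian in \cite{BL}.

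Because the argument takes place on the chain level, it can keep track of the basepoint. All minus complexes below are completed, that is, defined over $\bF[[U]]$ or $\bF[[v]]$. We write $\CFR^-(Y,\tau,\s)$ for the sum over the real spin$^c$ structures with underlying spin$^c$ structure $\s$; there are none unless $\tau_*\s=\bar\s$. As in \cite{HM}, $\iota$ denotes the conjugation map.

\begin{thm}\label{thm:hf}
Let $(Y,\tau)$ be a real three-manifold with a basepoint on the fixed set, and suppose that $\tau_*\s=\bar\s$. There is a finitely generated free complex $D\simeq\CF^-(Y,\s)$ over $\bF[[U]]$, with a chain involution $R$ corresponding to $\iota\tau$ up to homotopy, and a homotopy equivalence
\begin{equation}\label{eq:hf}
\big(D\otimes\bF((\theta))[[U]],\ \partial+\theta(1+R)\big)\ \simeq\ \CFR^-(Y,\tau,\s)\otimes_{\bF[[v]]}\bF((\theta))[[U]]
\end{equation}
over $\bF((\theta))[[U]]$, where $v$ acts as $U$ on the right. For every $N\ge1$ there is consequently a spectral sequence
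\[H\big(\CF^-(Y,\s)/U^N\big)\otimes\bF[\theta,\theta^{-1}]\rightrightarrows H\big(\CFR^-(Y,\tau,\s)/v^N\big)\otimes\bF[\theta,\theta^{-1}]\]
with $d_1=(1+\iota_*\tau_*)\theta$.
\end{thm}

Inverting $U$ in \eqref{eq:hf} gives the corresponding equivalence for the infinity version, and passing to the quotient gives it for the plus version. The case $N=1$ recovers \cite[Theorem 1.2]{Hen} together with the formula for $d_1$ of \cite{LO,BGX}. The remaining values of $N$ constrain the module structure. Let $\HF_{\red}$ and $\HFR_{\red}$ be the torsion submodules of $\HF^-$ and $\HFR^-$.

\begin{cor}\label{cor:red}
In the situation of Theorem~\ref{thm:hf}, the rank of $\HFR^-(Y,\tau,\s)$ is at most that of $\HF^-(Y,\s)$ and has the same parity. Moreover:
\begin{enumerate}
\item If $Y$ is a rational homology sphere, then the uncompleted group $\HFR^\infty(Y,\tau,\s)$ is $\bF[v,v^{-1}]$, and for all $N\ge 1$
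\[\dim\HFR_{\red}(Y,\tau,\s)/v^N\le\dim\HF_{\red}(Y,\s)/U^N.\]
In particular, $\dim\HFR_{\red}(Y,\tau,\s)\le\dim\HF_{\red}(Y,\s)$.
\item If $c_1(\s)$ is not torsion, then $\dim\HFR^+(Y,\tau,\s)\le\dim\HF^+(Y,\s)$.
\end{enumerate}
\end{cor}

The closest earlier result is Xiao's inequality $\dim\mathit{HMR}_{\red}\le2\dim\mathit{HM}_{\red}$ for the real monopole Floer homology of rational homology spheres \cite{X1}. That theory is conjecturally isomorphic to real Heegaard Floer homology. Corollary~\ref{cor:red} has the constant $1$ in place of $2$, which is optimal by Example~\ref{ex:237}.

There is also a version for knots. Let $\mathcal H$ be a real doubly pointed Heegaard diagram for a strongly invertible knot $K\subset S^3$, as in \cite[Section 2.2]{Hen}. Let $\mathit{CFKR}^-(\mathcal H)$ count the real strips with $n_z=0$, weighted by $v^{n_w}$; compare \cite{X2}.

\begin{prop}\label{prop:knot}
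The equivalence \eqref{eq:hf} holds with $\mathit{CFK}^-(K)$ and $\mathit{CFKR}^-(\mathcal H)$ in place of $\CF^-$ and $\CFR^-$, for a suitable chain involution $R$. For all $N\ge1$,
\[\dim\big(\Tors\mathit{HFKR}^-(\mathcal H)\big)/v^N\le\dim\big(\Tors\mathit{HFK}^-(K)\big)/U^N.\]
\end{prop}

\begin{example}\label{ex:237}
The branched double cover of the pretzel knot $P(-2,3,7)$ is $\pm\Sigma(2,3,7)$, which has $\HF_{\red}\cong\bF$. The Euler characteristic of $\widehat{\HFR}$ is $3$ \cite[Section 1]{GM}. Since $\HFR^-$ has rank one, $\HFR_{\red}$ is nonzero. Corollary~\ref{cor:red} now gives $\HFR^-\cong\bF[[v]]\oplus\bF$.
\end{example}

\begin{example}
Let $L\subset\bC P^2$ be the Clifford torus and let $R$ be complex conjugation, so that $m(L)=1$. There are four points in $L\cap\bR P^2$, and $\partial$ sends each to $T^\lambda$ times the sum of the other three; see \cite{AA}, and \cite{AC} for the interpretation as an ungraded matrix factorization. Thus $\partial+T^\lambda$ has rank one and $\dim\HFR(L)=2$. As $\dim\HF(L,L)=4$ \cite{Cho}, the spectral sequence of Theorem~\ref{thm:main} has a nonzero differential.
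\end{example}

\begin{rem}
The equivalence \eqref{eq:hf} is one of ungraded complexes, and its proof uses the completion with respect to $U$. We do not claim that it is natural, or that the later pages of our spectral sequences are invariants.
\end{rem}

\subsection*{Organization}
Section~\ref{sec:review} sets up the real Floer complexes in the generality we need. Section~\ref{sec:tate} contains two lemmas on Tate complexes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the results on Heegaard Floer homology in Section~\ref{sec:hf}.

\section{Background on real Floer theories}\label{sec:review}

\subsection{Hypotheses and conventions}\label{sec:setup}

Let $\dim M=2n$. All almost complex structures are $\omega$-tame, and we write $\bar J=-R_*JR_*$. We call $(M,R)$ \emph{convex} if there are an almost complex structure $J_\infty=\bar J_\infty$ and an $R$-invariant exhausting function which is strictly $J_\infty$-plurisubharmonic outside a compact set. This is the usual convexity condition, made compatible with $R$ so that $M^R$ can serve as a boundary condition. In the convex case all almost complex structures agree with $J_\infty$ outside a large compact set. Curves then stay in a compact set, by reflection across $M^R$ and the maximum principle.

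We assume that $\omega=\lambda\mu$ on $\pi_2(M,L)$ with $\lambda\ge0$, and that $L$ has minimal Maslov number at least two if $\lambda>0$. A disk $u$ with boundary on $M^R$ has a \emph{mirror} $\bar u(z)=Ru(\bar z)$. Together they form a sphere, the \emph{double} of $u$, which has Chern number $\mu(u)$ and area $2\omega(u)$. It follows that
\begin{equation}\label{eq:bubbles}
\parbox{0.82\textwidth}{a nonconstant holomorphic sphere, or disk on $L$ or $RL$, contributes at least $2$ to the index, and a nonconstant holomorphic disk on $M^R$ contributes at least $1$.}
\end{equation}
If $\lambda=0$ there are no such curves, and $m(L)=0$.

A \emph{strip} is a finite energy solution $u\colon\bR\times[0,1]\to M$ of $\partial_su+J_t\partial_tu=0$ with boundary on $L$ and $RL$. Its input is the limit at $s=-\infty$. A \emph{half-strip} is a solution on $\bR\times[0,\frac12]$ with boundary on $L$ and $M^R$. The path $J=(J_t)$ is \emph{symmetric} if $\bar J_t=J_{1-t}$. In that case the mirror $\bar u(s,t)=Ru(s,1-t)$ of a strip is again a strip, and \emph{symmetric} strips, those with $u=\bar u$, correspond to half-strips \cite[Section 2.1]{GM}.

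We use Gromov compactness and gluing for transversely cut out configurations in their standard monotone form \cite{Oh,BC,MS}. Genericity statements follow from the Sard--Smale theorem as in \cite[Chapter 3]{MS}. The point to check is that any $\eta$ annihilating the image of the universal linearized operator vanishes on an open set, and hence everywhere by unique continuation. The same check shows that evaluation at a point of the domain is a submersion on the universal moduli space \cite[Section 3.4]{MS}. For us every perturbation of $J$ comes with a mirror image, and we make the check in one of two ways.

\begin{itemize}
\item[(T1)] We find an open set of points of the curve at which the usual local argument applies, and such that the mirror of a perturbation supported near one of them misses the curve. The usual argument is then unchanged.
\item[(T2)] The curve is symmetric, and we consider only the restriction $D_u^+$ of the linearized operator $D_u$ to invariant sections. Then $\eta$ is invariant, so it pairs equally with a perturbation and with its mirror, and the usual argument applies again. At a point whose image is forced to lie in $M^R$, evaluation is a submersion to $M^R$.
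\end{itemize}

\subsection{The real Lagrangian Floer complex}

Assume that $L$ is transverse to $M^R$.

\begin{define}\label{def:regular}
A symmetric path $J$ is \emph{real-regular} if the following hold.
\begin{enumerate}
\item[(a)] For all $t$, no $J_t$-holomorphic sphere of Chern number one meets $L\cap M^R$.
\item[(b)] The $J_{1/2}$-holomorphic disks of Maslov index one on $M^R$ are regular. For each $x\in L\cap M^R$, the Maslov index two disks with a boundary marked point at $x$ are transversely cut out, both on $L$ for $J_0$ and on $M^R$ for $J_{1/2}$.
\item[(c)] All half-strips are regular. The $M^R$-boundary of each half-strip of index one is transverse to $\ev\colon\mathcal N\to M^R$, where $\mathcal N$ is the closed $(n-1)$-manifold of Maslov index one disks with one boundary marked point.
\end{enumerate}
\end{define}

By doubling, (a) implies that the image of $\ev$ misses $L\cap M^R$.

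\begin{lem}\label{lem:regular}
A generic symmetric path is real-regular.
\end{lem}

\begin{proof}
We first choose $J_{1/2}=\bar J_{1/2}$. A sphere $u$ of Chern number one is simple. If its image is not $R$-invariant, it meets its mirror in a countable set \cite[Sections 2.4--2.5]{MS}, so (T1) applies. Such spheres through a given point form a space of dimension $-2$.

If the image is invariant, then $Ru=u\kappa$ for an antiholomorphic involution $\kappa$ of the domain. By (T2) these spheres form a manifold of dimension $n-2$. Those passing through a given $x\in M^R$ at a fixed point of $\kappa$ form a space of dimension $(n-2)+1-n$. Those doing so at another point form a space of dimension $(n-2)+2-2n$. All these dimensions are negative, which gives (a) for $t=\frac12$.

It follows that each disk on $M^R$ mentioned in (b) has a simple double. Indeed, a multiply covered double would cover a sphere of Chern number one through $x$. At injective points of the double we can apply (T1), which gives (b) for $M^R$.

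The structures $J_t$ for $0\le t<\frac12$ are unconstrained, and Maslov index two disks on $L$ are simple \cite{Laz}. The remaining conditions thus hold by the usual arguments.
\end{proof}

Let $C=\CF(L,M^R)$ be the $\Lambda$-vector space with basis $L\cap M^R$. Let $\partial$ count index one half-strips $u$, up to translation, with weight $T^{\omega(u)}$. The cancellation of disks against their mirrors in the next proof is well known; see \cite{FOOO} and \cite[Section 4]{GM}.

\begin{lem}\label{lem:square}
For real-regular $J$ we have $\partial^2=m(L)T^{2\lambda}$, so that $\delta=\partial+m(L)T^\lambda$ has square zero. The homotopy type of $(C,\delta)$ is independent of $J$ and invariant under Hamiltonian isotopy of $L$.
\end{lem}

\begin{proof}
Consider the index two half-strips from $x$ to $y$ of a given area, modulo translation. By \eqref{eq:bubbles} and Definition~\ref{def:regular}, the ends of this one-manifold correspond to:
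\begin{enumerate}
\item[(i)] broken pairs of index one half-strips;
\item[(ii)] an index one half-strip with a Maslov index one disk attached along $M^R$;
\item[(iii)] if $x=y$, the constant half-strip with a Maslov index two disk on $M^R$;
\item[(iv)] if $x=y$, the constant half-strip with a Maslov index two disk on $L$.
\end{enumerate}
In (ii) and (iii), replacing the disk by its mirror preserves the area and the point of attachment. The mirror is not a reparametrization of the disk, since the double is simple. These ends therefore cancel in pairs. The ends of type (iv) contribute $m(L)T^{2\lambda}$, as in \cite{Oh}.

For invariance, use the usual continuation maps and homotopies, with generic data satisfying $J=\bar J$ along the $M^R$-boundary. The Maslov index one disks are regular in these families, again by (T1). A bubble of index at least two in a moduli space of dimension at most one would leave a main component in a space of negative dimension. So only ends analogous to (i) and (ii) occur, and the latter cancel as before. This gives the usual identities for $\partial$. They also hold for $\delta$, because a scalar commutes with every linear map and the characteristic is two.
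\end{proof}

Next we define $R_*$. Suppose that $L$ is transverse to $RL$, and let $J$ be any regular path, not necessarily symmetric. Taking mirrors shows that $x\mapsto Rx$ is an isomorphism
\[\CF(L,RL;J_t)\to\CF(L,RL;\bar J_{1-t}).\]
Composing it with the continuation map back to $J$ gives a chain map, which induces $R_*$. This chain map commutes up to homotopy with continuation along any Hamiltonian isotopy of the form $(L_s,RL_s)$, since the mirror of a continuation datum for such an isotopy is another one.

\subsection{Real Heegaard Floer theory}\label{sec:realhf}

Every real three-manifold has a \emph{real Heegaard diagram}. This is a pointed Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,w)$, which we take to have genus $g\ge1$, on which $\tau$ restricts to an orientation-reversing involution $R$ fixing $w$ and exchanging $\boldsymbol\alpha$ with $\boldsymbol\beta$. It can be chosen weakly admissible, meaning that every nonzero periodic domain has coefficients of both signs \cite[Section 3]{GM}.

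Choose a complex structure $j$ on $\Sigma$ for which $R$ is antiholomorphic, and let $M=\Sym^g(\Sigma)$. The complex $\CFR^-$ of \cite[Section 4]{GM} has basis $\Ta\cap M^R$. Its differential counts index one half-strips for a generic symmetric path near $\Sym^g(j)$. The weight is $v^{n_w}$, where $n_w$ is the intersection number of the corresponding symmetric strip with $V_w=\{w\}\times\Sym^{g-1}(\Sigma)$. Weak admissibility suffices over $\bF[[v]]$, because $\CFR^-/v^N$ is the kernel of $v^N$ on $\CFR^+$.

On $\CF^-(Y)$, the chain map defining $R_*$ is homotopic to $\iota\tau$. This is the computation of \cite[Section 2.3]{Hen}, with the change of almost complex structure retained. Namely, each of $\iota$ and $\tau$ is a tautological isomorphism followed by a naturality map. Since tautological isomorphisms commute with naturality maps, $\iota\tau$ is the composite of the two tautological isomorphisms followed by a single naturality map. That composite is $x\mapsto Rx$, and it lands in the original diagram with the path $\bar J_{1-t}$. The remaining naturality map is therefore the continuation map. In particular, $R$ takes generators in $\s$ to generators in $\overline{\tau_*\s}$.

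\section{Background on Tate complexes}\label{sec:tate}

In this section a \emph{complex} is a finitely generated free module with an endomorphism $d$ of square zero. Over a field or a discrete valuation ring $A$, the kernel of $d$ is a direct summand. By the Smith normal form, every complex is thus a direct sum of copies of $A$ and of complexes $K(a)$ with basis $x,y$ and $dx=ay$, where $a\neq0$.

Over $k[[v]]$, with $k$ a field, the homotopy type of a complex $X$ is therefore determined by its homology $k[[v]]^b\oplus\bigoplus_ik[v]/v^{e_i}$. Moreover
\begin{equation}\label{eq:dim}
\dim_kH(X/v^N)=bN+2\sum_i\min(e_i,N),
\end{equation}
so these dimensions, taken over all $N$, also determine the homotopy type.

Let $(A,B)$ be either $(\Lambda,\Lambda((\theta)))$ or $(\bF[[v]],\bF((\theta))[[v]])$. In both cases every monic polynomial in $A[\theta]$ is a unit of $B$. If $X$ is a complex over $A$ with a chain involution $R$, its \emph{Tate complex} is
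\[X^t=\big(X\otimes_AB,\ d+\theta(1+R)\big).\]
For a complex with involution over any field $k$ of characteristic two, filtering the analogous complex over $k((\theta))$ by powers of $\theta$ gives a spectral sequence. It has $E_1=H(X)\otimes\bF[\theta,\theta^{-1}]$ and $d_1=(1+R_*)\theta$. Its $E_\infty$ page is free over $k[\theta,\theta^{-1}]$, of rank equal to the dimension of the Tate homology. One sees this by applying the decomposition above over $k[[\theta]]$.

The following lemmas are forms of standard facts; compare \cite{Sei,LT}.

\begin{lem}\label{lem:fixed}
Let $f\colon X\to X'$ be an equivariant chain map between complexes with involution over $A$, each having a basis permuted by the involution. Suppose that the block of the matrix of $f$ indexed by the fixed basis elements is invertible. Then $f\colon X^t\to(X')^t$ is a homotopy equivalence.
\end{lem}

\begin{proof}
A free orbit of basis elements spans a contractible summand of $(X,1+R)$. So $(X,1+R)$ is homotopy equivalent to the span of the fixed basis elements with zero differential, and likewise for $X'$. By hypothesis, $f\colon(X,1+R)\to(X',1+R)$ is then a homotopy equivalence. Let $Q$ be the differential on its cone $X\oplus X'$, and choose an $A$-linear map $h$ with $Qh+hQ=1$.

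The cone of $\theta f\colon X^t\to(X')^t$ has differential $d+\theta Q$, where $d=d_X\oplus d_{X'}$. We have
\[(d+\theta Q)h+h(d+\theta Q)=\theta+(dh+hd).\]
The determinant of the right side is a monic polynomial in $A[\theta]$. Hence this cone has a null-homotopic automorphism, and is contractible.
\end{proof}

\begin{lem}\label{lem:frob}
Let $C$ be a complex over $A$, decomposed as above, and let $C^{(2)}$ be obtained by replacing each summand $K(a)$ with $K(a^2)$. Give $C\otimes_AC$ the involution exchanging the factors. Then $(C\otimes_AC)^t\simeq C^{(2)}\otimes_AB$.
\end{lem}

\begin{proof}
For distinct summands $C_i$ and $C_j$, the complex $(C_i\otimes C_j)\oplus(C_j\otimes C_i)$ has no fixed basis elements. Its Tate complex is contractible by Lemma~\ref{lem:fixed}. The square of a summand $A$ contributes $B$. In $(K(a)\otimes K(a))^t$ the differential is given by
\begin{align*}
x\otimes y&\longmapsto a\,y\otimes y+\theta(x\otimes y+y\otimes x),\\
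\theta\,x\otimes x+a\,x\otimes y&\longmapsto a^2\,y\otimes y.
\end{align*}
The two elements in the first line, together with $\theta\,x\otimes x+a\,x\otimes y$ and $y\otimes y$, form a basis. The first line is a contractible summand, and the second is $K(a^2)$.
\end{proof}

\section{Proof of localization for monotone Lagrangians}\label{sec:proof}

\subsection{Positive Lagrangians}

Call $x\in L\cap M^R$ \emph{positive} if there is a linear symplectic isomorphism $T_xM\cong\bC^n$ taking $R_*$ to complex conjugation and $T_xL$ to $e^{-i\pi/4}\bR^n$. Call $L$ \emph{positive} if it is transverse to $RL$ and every point of $L\cap M^R$ is positive.

\begin{lem}\label{lem:positive}
There is a Hamiltonian isotopy, supported in any given neighborhood of $L$, which takes $L$ to a positive Lagrangian.
\end{lem}

\begin{proof}
First make $L$ transverse to $M^R$. Near $x\in L\cap M^R$ choose Darboux coordinates $q+ip$ in which $R$ is conjugation. Both $T_xL$ and $e^{-i\pi/4}\bR^n$ are transverse to $\{p=0\}$, so both have the form $\{q=Sp\}$ with $S$ symmetric. Hence there is a quadratic form $H(p)$ whose time one flow, a shear in the $q$ direction, takes the first to the second.

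Multiply $H$ by a cutoff function equal to $1$ near $x$. The product and its differential vanish along $M^R$, so its flow fixes $M^R$ pointwise. This flow leaves the set $L\cap M^R$ unchanged and makes $x$ positive. Do this at every $x$, using disjoint supports.

Now $L$ is transverse to $RL$ at the points of $L\cap M^R$, so the rest of $L\cap RL$ is a compact set disjoint from $M^R$. For $y$ in this set, a Hamiltonian supported near $y$ moves $L$ there, while it moves $RL$ only near $Ry\ne y$. By Sard's theorem, a generic small perturbation supported away from $M^R$ makes $L$ transverse to $RL$, without changing $L\cap M^R$.
\end{proof}

For the rest of this section $L$ is positive. Let $u$ be a symmetric map of the strip from $x$ to $y$, holomorphic or not. The index formula of Guth and Manolescu \cite[Section 2.3]{GM} states that
\[\ind D_u=2\ind D_u^++\tfrac12\big(\sigma(x)-\sigma(y)\big),\]
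where $\sigma(x)$ is the Kashiwara index of the triple $(T_xL,T_xRL,T_xM^R)$. Here $\ind D_u^+$ is the index of the corresponding half-strip. The triples at positive points are all isomorphic, so
\begin{equation}\label{eq:even}
\ind D_u=2\ind D_u^+.
\end{equation}

\subsection{Strips}

The argument for non-symmetric strips below follows the one given for symplectic involutions in \cite[Section 5]{KS}.

\begin{lem}\label{lem:strips}
For a generic symmetric path $J$, every nonconstant strip has index at least one, and those of index one are regular. Counting the latter defines a complex $D=\CF(L,RL;J)$ which computes $\HF(L,RL)$. The map $x\mapsto Rx$ is a chain involution of $D$ inducing $R_*$.
\end{lem}

\begin{proof}
We take $J$ to be real-regular. A nonconstant symmetric strip then has $\ind D_u^+\ge1$, and hence index at least two by \eqref{eq:even}. For the first statement it remains to show that strips with $u\ne\bar u$ are regular for generic $J$. Constant strips are always regular, so let $u$ be nonconstant.

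Consider the points $(s,t)$ at which $\partial_su\ne0$ and $u(s,t)$ is neither a limit of $u$ nor of the form $u(s',t)$ with $s'\ne s$. They form an open dense set; see \cite[Theorem 4.3]{FHS} and \cite[Section 2.2]{GM}. We can apply (T1) at such a point with $0<t<\frac12$ provided that
\begin{equation}\label{eq:miss}
u(s,t)\notin\overline{\bar u(\bR\times\{t\})}.
\end{equation}
This condition is open, and we claim that it is dense.

Suppose that it fails on an open set $\Omega$. After shrinking $\Omega$, we may assume that $u(\Omega)$ avoids the limits of $\bar u$. The zeros of $\partial_s\bar u$ are countable. Their complement is covered by countably many compact rectangles near which $(s,t)\mapsto(\bar u(s,t),t)$ is an embedding. By Baire's theorem, on a smaller open set we have $u(s,t)=\bar u(r(s,t),t)$, with $r$ smooth and $\partial_s\bar u\neq0$ at $(r,t)$. The Cauchy--Riemann equations give
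\[(\partial_sr-1)\,\partial_s\bar u+(\partial_tr)\,J_t\partial_s\bar u=0,\]
so locally $r=s+a$ for a constant $a$. By unique continuation, $u(s,t)=\bar u(s+a,t)$ everywhere. Taking mirrors shows that $u$ is $2a$-periodic. Thus $a=0$ and $u=\bar u$, a contradiction. This proves the first statement.

By \eqref{eq:bubbles} there are finitely many index one strips of area at most $E$, up to translation. Their count is unchanged by a sufficiently small perturbation of $J$ to a regular, not necessarily symmetric, path. Since $m(L)=m(RL)$, the differential for such a path has square zero \cite{Oh}. As $E$ is arbitrary, $\partial^2=0$ on $D$. Continuation maps and their homotopies break only along index one strips, so they identify $D$ with the usual Floer complex. Finally, $\bar J_{1-t}=J_t$, so no continuation map is needed in the definition of $R_*$.
\end{proof}

We fix a path $J$ as in Lemmas~\ref{lem:regular} and~\ref{lem:strips}.

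\subsection{Triangles}

Let $P$ be the strip $\bR\times[0,1]$ cut open along $(-\infty,0]\times\{\frac12\}$. With a square root as the coordinate at the tip of the slit, $P$ is a disk with three boundary punctures. It has a holomorphic map $\pi=(s,t)\colon P\to\bR\times[0,1]$ and an antiholomorphic involution $\rho$ covering $t\mapsto1-t$. We label the side $t=0$ by $L$, the side $t=1$ by $RL$, and the slit by $M^R$. The two ends at $s=-\infty$ are the inputs.

Let $W=\pi^{-1}\big((-1,1)\times(0,\frac14)\big)$. We consider families $(J_z)_{z\in P}$ such that
\[J_{\rho z}=\bar J_z,\qquad J_z=J_{t(z)}\quad\text{for }z\notin W\cup\rho W.\]
A \emph{triangle} is a finite energy $J_z$-holomorphic map $u\colon P\to M$ with the given boundary conditions. Its mirror $\bar u=Ru\rho$ is a triangle of the same area and index. If $u$ has inputs $(x_1,x_2)$ and output $y$, then $\bar u$ has inputs $(x_2,x_1)$ and output $Ry$.

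\begin{lem}\label{lem:constant}
The constant triangle at each $x\in L\cap M^R$ has invertible linearized operator. Equation \eqref{eq:even} holds for every symmetric triangle.
\end{lem}

\begin{proof}
An element of the kernel at a constant triangle is a holomorphic map $P\to T_xM$ with linear Lagrangian boundary conditions and exponential decay. By Stokes' theorem it has zero area, so it vanishes.

The index does not depend on the almost complex structure. By positivity it is $n$ times the index of the problem in $\bC$ with boundary lines $e^{-i\pi/4}\bR$, $e^{i\pi/4}\bR$ and $\bR$, in counterclockwise order. These are the directions of the sides of the Euclidean triangle with vertices $-1,-i,1$. The problem is therefore the linearization at the Riemann map onto an embedded convex triangle, which has index zero. This proves the first statement.

Now let $u$ be symmetric. On the slit we have $u(\rho z)=Ru(z)=u(z)$. Thus $u=u'\pi$ for a continuous symmetric map $u'$ of the strip. Translating $u'$ to the right deforms $u$, through symmetric maps, to the concatenation of a constant triangle with $u'$. Both $\ind D$ and $\ind D^+$ are additive under concatenation, and both vanish for the constant triangle. So the formula for $u$ follows from the formula for $u'$.
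\end{proof}

\begin{lem}\label{lem:triangles}
For a generic family $(J_z)$ as above, all triangles of index at most one are regular, and the $M^R$-boundary of every index zero triangle is transverse to $\ev\colon\mathcal N\to M^R$.
\end{lem}

\begin{proof}
Constant triangles are regular by Lemma~\ref{lem:constant}, and they miss the image of $\ev$. For a nonconstant triangle, $du\ne0$ on an open dense set.

If $u\ne\bar u$, then by unique continuation $u(z)\ne\bar u(z)$ on an open dense set. Choose $z\in W$ with both properties. A perturbation supported near $(z,u(z))\in P\times M$ has its mirror supported near $(\rho z,Ru(z))$, which is not on the graph of $u$. By (T1), both conclusions hold generically for non-symmetric triangles.

For nonconstant symmetric triangles, (T2) shows that generically $D_u^+$ is surjective and the condition involving $\ev$ holds. By \eqref{eq:even}, symmetric triangles then have even nonnegative index. It remains to make the full operator $D_u$ surjective for those of index zero. For $E>0$, let $\mathcal U_E$ be the set of families for which $D_u$ is surjective at every symmetric triangle of index at most zero and area at most $E$. By Baire's theorem it suffices to show that $\mathcal U_E$ is open and dense.

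Consider a sequence of such triangles, for families converging to one which has no symmetric triangle of negative index and area at most $E$. The main component of a Gromov limit is symmetric. Each bubble and each nonconstant strip or half-strip in the limit has positive index, by \eqref{eq:bubbles} and our choice of $J$. So none occurs, and a subsequence converges without degenerating. This shows that $\mathcal U_E$ is open.

For density, start with a family for which every $D_u^+$ is surjective. By the compactness just proved, there are finitely many symmetric triangles $u_1,\dots,u_k$ of index zero and area at most $E$. If a small perturbation keeps them holomorphic, it creates no others of index at most zero and area at most $E$. The restriction $D_{u_i}^-$ to anti-invariant sections has index zero by \eqref{eq:even}, and we must make it invertible.

For each nonconstant $u_i$, choose $z_i\in W$ with $du_i(z_i)\ne0$ and $u_i(z_i)\ne u_l(z_i)$ for $l\ne i$. Perturb the family by a variation $Y$ which is supported near $(z_i,u_i(z_i))$ and vanishes along the graph of $u_i$, together with its mirror. All the $u_l$ remain holomorphic, and only the operator of $u_i$ changes. Near $z_i$ it changes by the term
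\[\xi\longmapsto\tfrac12(\nabla_\xi Y)\circ du_i\circ j_P,\]
where $j_P$ is the complex structure of $P$. The derivative of $Y$ in the $M$ direction along the graph can be prescribed freely, and $du_i\ne0$. Hence this term can be any real-linear bundle map $G$ supported near $z_i$.

Suppose that $D_{u_i}^-$ is not invertible, and choose nonzero elements $\xi$ and $\eta$ of its kernel and cokernel. By unique continuation both are nonzero on a dense open set, so we can choose $G$ with $\int\langle\eta,G\xi\rangle\ne0$. The mirror term contributes the same amount. The perturbation thus induces a nonzero map from the kernel to the cokernel, and a small multiple of it lowers the dimension of the kernel. After finitely many such steps every $D_{u_i}^-$ is invertible. Since the steps are small, every $D_{u_i}^+$ remains invertible.
\end{proof}

In the convex case, the points $z$ and $z_i$ above are chosen near the side $t=0$, so that their images lie in the region where perturbation is allowed.

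Fix a family as in Lemma~\ref{lem:triangles}, and define
\[\wp(x_1\otimes x_2)=\sum_uT^{\omega(u)}\,y(u).\]
The sum is over index zero triangles $u$ with inputs $(x_1,x_2)$, and $y(u)$ is the output.

\begin{prop}\label{prop:product}
The map $\wp\colon(C,\delta)\otimes_\Lambda(C,\delta)\to D$ is a chain map which intertwines the exchange of factors with $R$. For $x,y\in L\cap M^R$, let $\Phi_{yx}$ be the coefficient of $y$ in $\wp(x\otimes x)$. Then the entries of $\Phi-I$ involve only positive powers of $T$.
\end{prop}

\begin{proof}
There are no triangles of negative index, and every degeneration uses up positive index. So there are finitely many index zero triangles of bounded area, and $\wp$ is defined.

Consider the one-manifold of index one triangles with given asymptotics and area. By \eqref{eq:bubbles}, each end corresponds to an index zero triangle together with one of the following: an index one strip at the output, an index one solution at one of the two inputs, or a Maslov index one disk attached along the slit. Such a disk cannot be attached to a constant solution at an input, because $\ev$ misses $L\cap M^R$. All these configurations are transversely cut out, so each contributes exactly one end.

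Along the slit we have $J_z=J_{1/2}=\bar J_{1/2}$. Replacing the disk by its mirror, and keeping the triangle and the point of attachment, therefore pairs off the ends of the last kind. The solutions at the second input are the mirrors of half-strips. Counting the remaining ends gives
\[\partial\wp=\wp(\partial\otimes1+1\otimes\partial)=\wp(\delta\otimes1+1\otimes\delta),\]
where the two scalar terms on the right cancel.

Equivariance follows from the bijection $u\mapsto\bar u$. The triangles of area zero are the constant ones. Each of these is counted once by Lemma~\ref{lem:constant}, which gives the statement about $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups in the statement and the map $R_*$ are invariant under Hamiltonian isotopy of $L$. By Lemma~\ref{lem:positive} we may therefore assume that $L$ is positive. The fixed basis elements of $C\otimes C$ are the $x\otimes x$, and those of $D$ are the points of $L\cap M^R$. The corresponding block of $\wp$ is $\Phi$, which is invertible by Proposition~\ref{prop:product}. Lemmas~\ref{lem:fixed} and~\ref{lem:frob} give
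\[D^t\simeq(C\otimes C)^t\simeq C^{(2)}\otimes\Lambda((\theta)).\]
The homology of the right side has dimension $\dim_\Lambda\HFR(L)$. By Lemma~\ref{lem:strips}, the spectral sequence of $D^t$ has the required $E_1$ page and first differential.
\end{proof}

\section{Applications to Heegaard Floer theory}\label{sec:hf}

\subsection{Real three-manifolds}

Fix a weakly admissible real Heegaard diagram and a complex structure $j$ as in Section~\ref{sec:realhf}. The almost complex structures of Section~\ref{sec:proof} need not make $V_w$ holomorphic, so we cannot appeal to positivity of intersections. Instead we concentrate the symplectic area near $V_w$.

We first make a harmless normalization. All $\Sym^g(j)$-holomorphic spheres lie in the exceptional locus of the Abel--Jacobi map. This is a proper subvariety, so it meets the maximally totally real submanifold $M^R$ in a nowhere dense set. Small symmetric isotopies of the curves move any point of $\Ta\cap M^R$ freely in $M^R$. We may thus assume that
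\begin{equation}\label{eq:nospheres}
\text{no nonconstant $\Sym^g(j)$-holomorphic sphere meets $\Ta\cap M^R$.}
\end{equation}

By weak admissibility there is an area form on $\Sigma$ of total area one for which all periodic domains have signed area zero \cite[Lemma 4.12]{OS1}. After averaging, it is anti-invariant under $R$. Perutz \cite[Section 7]{Per} smooths the induced singular form on $M$ to a K\"ahler form $\omega_1$, by changing its local potentials in a small neighborhood of the diagonal. The class of $\omega_1$ is dual to $V_w$, and its integral over a two-chain with boundary on $\Ta\cup\Tb$ is the area of the associated domain. Averaging again, we may assume that $R^*\omega_1=-\omega_1$.

Apply Lemma~\ref{lem:positive} to obtain an $\omega_1$-Hamiltonian isotopy $L_s$ from $\Ta$ to a positive Lagrangian $L$, supported in an $R$-invariant compact set $Z\subset M\setminus V_w$ which contains $\Ta$. The torus $L$ need not be a product of curves.

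\begin{lem}\label{lem:forms}
There are anti-invariant forms $\chi$ and $\vartheta$ on $M$ with $\omega_1=\chi+d\vartheta$ such that:
\begin{enumerate}
\item $\chi$ is a closed semipositive $(1,1)$-form which vanishes near $Z$, and its integral over any two-chain with boundary in $Z$ is the intersection number with $V_w$;
\item $\vartheta$ is exact on each $L_s$.
\end{enumerate}
\end{lem}

\begin{proof}
The line bundle of $V_w$ has a Hermitian metric with curvature form $\omega_1$. Hence $\omega_1=dd^c\varphi$ on $M\setminus V_w$, where $\varphi$ is an exhausting function with a logarithmic pole along $V_w$. We may take $\varphi$ to be $R$-invariant. Choose a smooth convex function $h$ which is constant on a half-line containing a neighborhood of $\varphi(Z)$, and has $h(r)=r$ for large $r$. Let $\chi=dd^c(h\circ\varphi)$, extended by $\omega_1$ across $V_w$. Then (1) follows from the Poincar\'e--Lelong formula.

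The form $\omega_1-\chi$ is exact; let $\vartheta$ be a primitive. Consider a two-chain whose boundary is the sum of a cycle in $\Ta$ and a cycle in $\Tb$. Its domain is a periodic domain plus $k\Sigma$ for some $k$, and both $\omega_1$ and $\chi$ integrate to $k$ over it. Therefore the pair $([\vartheta|_{\Ta}],[\vartheta|_{\Tb}])$ annihilates the kernel of $H_1(\Ta)\oplus H_1(\Tb)\to H_1(M)$, and so it is the restriction of a class in $H^1(M;\bR)$. After subtracting a closed form, $\vartheta$ is exact on both tori. This remains true when $\vartheta$ is replaced by $\frac12(\vartheta-R^*\vartheta)$. Since $d\vartheta=\omega_1$ near $Z$, exactness persists along the isotopy.
\end{proof}

For $0<\epsilon\le1$, put
\[\omega_\epsilon=\chi+\epsilon\,d\vartheta=(1-\epsilon)\chi+\epsilon\,\omega_1.\]
This is an anti-invariant K\"ahler form which equals $\epsilon\omega_1$ near $Z$. So the isotopy $L_s$ is still Hamiltonian, and $L$ is still positive. A disk with boundary on $\Ta$ has domain $k\Sigma$ for some $k$, area $k$, and Maslov index $2k$ \cite[Sections 2--3]{OS1}. Thus $(M,\omega_\epsilon,R,L)$ satisfies our hypotheses with $\lambda=\frac12$. The count of Maslov index two boundary degenerations is zero \cite[Theorem 3.15]{OS1}, so $m(L)=0$ and $\delta=\partial$.

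\begin{proof}[Proof of Theorem~\ref{thm:hf}]
We may assume that the diagram has a generator in $\s$, since otherwise both complexes vanish. Let $C$, $D$ and $\wp$ be as in Section~\ref{sec:proof}, for the form $\omega_\epsilon$ with $\epsilon$ small.

\smallskip\noindent\emph{Step 1: power series coefficients.}
Write $\vartheta|_L=df$. By anti-invariance, $\vartheta|_{RL}=-d(f\circ R)$ and $\vartheta|_{M^R}=0$. For $y\in L\cap RL$, put $a(y)=f(y)+f(Ry)$. By Stokes' theorem,
\[
\omega_\epsilon(u)-\chi(u)=
\begin{cases}
\epsilon\,(f(y)-f(x))&\text{for a half-strip from $x$ to $y$,}\\
\epsilon\,(a(y)-a(x))&\text{for a strip from $x$ to $y$,}\\
\epsilon\,(a(y)-f(x_1)-f(x_2))&\text{for a triangle from $(x_1,x_2)$ to $y$.}
\end{cases}
\]
Use the bases $T^{\epsilon f(x)}x$ of $C$ and $T^{\epsilon a(y)}y$ of $D$. The second is still permuted by $R$, and every curve is now counted with weight $T^{\chi(u)}$.

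For a strip, $\chi(u)=n_w(u)\in\bZ$. The sum of a half-strip or triangle with its mirror is a two-chain with boundary on $L\cup RL$, so for these curves $\chi(u)\in\frac12\bZ$. Take $\epsilon$ so small that $4\epsilon\max|f|<\frac12$. Since $\omega_\epsilon(u)\ge0$, we conclude that $\chi(u)\ge0$ in all cases.

Set $v=T^{1/2}$ and $U=T=v^2$. We may now regard $C$ as a complex over $\bF[[v]]$ and $D$ as a complex over $\bF[[U]]$, with an equivariant chain map
\[\wp\colon C\otimes_{\bF[[v]]}C\longrightarrow D\otimes_{\bF[[U]]}\bF[[v]].\]
Since $a(x)=2f(x)$ on $L\cap M^R$, the change of basis conjugates $\Phi$ by a diagonal matrix. This preserves its principal minors. By Proposition~\ref{prop:product} they have constant term $1$, so they are units in $\bF[[v]]$.

\smallskip\noindent\emph{Step 2: identification of the complexes.}
Define continuation maps and homotopies along $L_s$ using moving boundary conditions, with weights $T^{\chi(u)}$. Since $\vartheta$ is exact on every $L_s$, the integral of $\vartheta$ over the boundary of any curve involved is bounded by a constant depending only on $\vartheta$ and the isotopy. For small $\epsilon$ we again get $\chi(u)\ge0$. The maps are therefore defined over the power series rings.

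Paths close to $\Sym^g(j)$ are $\omega_\epsilon$-tame. It follows that $D\simeq\CF^-(Y)$, and by Section~\ref{sec:realhf} the involution $R$ corresponds to $\iota\tau$. In the same way, $C$ is equivalent over $\bF[[v]]$ to the complex of $(\Ta,M^R)$ for any real-regular path.

Let $J^0$ be a symmetric path near $\Sym^g(j)$ which defines $\CFR^-$. Its half-strips are regular. By \eqref{eq:nospheres} and Gromov compactness, it satisfies condition (a) of Definition~\ref{def:regular}. So index one half-strips of bounded area cannot degenerate for paths converging to $J^0$. Given $N$, a real-regular path sufficiently close to $J^0$ therefore has the same differential modulo $v^N$. Hence $C/v^N\simeq\CFR^-/v^N$ for all $N$, and \eqref{eq:dim} gives $C\simeq\CFR^-$.

All these identifications respect the components of the space of paths from $L_s$ to $RL_s$, and these components correspond to spin$^c$ structures. Let $D_\s$ be the summand for $\s$, and let $C_\s$ be the summand of $C$ spanned by the fixed generators of $D_\s$. The argument above, applied to these summands, gives $D_\s\simeq\CF^-(Y,\s)$ and $C_\s\simeq\CFR^-(Y,\tau,\s)$. Since $\tau_*\s=\bar\s$, the involution preserves $D_\s$.

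\smallskip\noindent\emph{Step 3: localization.}
Restrict $\wp$ to $C_\s\otimes C_\s$ and project to the summand for $\s$. The result is an equivariant chain map. Its block on the fixed basis elements is a principal submatrix of $\Phi$, which is invertible by Step 1. By Lemmas~\ref{lem:fixed} and~\ref{lem:frob},
\[\big(D_\s\otimes\bF[[v]]\big)^t\simeq C_\s^{(2)}\otimes\bF((\theta))[[v]].\]
Passing from $C_\s$ to $C_\s^{(2)}$ replaces each summand $K(v^e)$ with $K(U^e)$. Thus the two sides of \eqref{eq:hf}, with $D_\s$ in the role of $D$, become homotopy equivalent after adjoining a square root of $U$. This extension of discrete valuation rings preserves the rank of the homology and doubles its torsion exponents. By the classification in Section~\ref{sec:tate}, the two sides are already equivalent over $\bF((\theta))[[U]]$.

Finally, reduce \eqref{eq:hf} modulo $U^N$. The left side becomes the Tate complex of the finite-dimensional $\bF$-complex $D_\s/U^N$. Its spectral sequence is the one claimed.
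\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:red}]
Let $b$ and $b_R$ be the ranks of $\HF^-(Y,\s)$ and $\HFR^-(Y,\tau,\s)$. By Theorem~\ref{thm:hf} and \eqref{eq:dim}, for every $N$ we have
\begin{equation}\label{eq:ineq}
b_RN+2\dim\big(\HFR_{\red}/v^N\big)\le bN+2\dim\big(\HF_{\red}/U^N\big).
\end{equation}
The difference between the two sides is even, since each differential of the spectral sequence lowers the rank by an even number. Letting $N\to\infty$ gives $b_R\le b$, and $N=1$ gives $b_R\equiv b\pmod2$.

If $Y$ is a rational homology sphere, then $b=1$ \cite[Theorem 10.1]{OS2}. Hence $b_R=1$, and \eqref{eq:ineq} gives the inequalities in (1). In this case the real complex is relatively $\bZ$-graded with $\deg v=-1$ \cite{GM}. The uncompleted module $\HFR^-$ is therefore the sum of $\bF[v]$ and a module killed by a power of $v$, so $\HFR^\infty\cong\bF[v,v^{-1}]$.

If $c_1(\s)$ is not torsion, then $\HF^+(Y,\s)$ is finite-dimensional \cite[Section 5]{OS2}, so $b=0$ and hence $b_R=0$. The plus groups are then isomorphic to the reduced groups, and (2) follows from \eqref{eq:ineq} for large $N$.
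\end{proof}

\subsection{Knots with a strong inversion}

\begin{proof}[Proof of Proposition~\ref{prop:knot}]
Both basepoints of $\mathcal H$ are fixed by $R$, and the underlying diagram for $S^3$ has no nonzero periodic domains. Construct $L$ and $\omega_\epsilon$ as above, with $Z$ also disjoint from $V_z$, and restrict to $M=\Sym^g(\Sigma\setminus\{z\})$. This manifold is convex: take $J_\infty=\Sym^g(j)$ and an invariant potential for $\omega_1$ with its pole along $V_z$.

A disk in $M$ with boundary on $\Ta$ has domain $k\Sigma$ with $k=n_z=0$. So our hypotheses hold with $\lambda=0$. The curves in $M$ are those which avoid $V_z$, and $\chi$ still measures $n_w$. The three steps in the proof of Theorem~\ref{thm:hf} now apply, with no need to pass to a summand, and give the equivalence.

The module $\mathit{HFK}^-(K)$ has rank one. As in the proof of Corollary~\ref{cor:red}, it follows that $\mathit{HFKR}^-(\mathcal H)$ has rank one, and \eqref{eq:ineq} gives the stated inequality.
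\end{proof}

\end{document}
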